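\documentclass[12pt,leqno]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bO}{{\bf 0}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sig}{\operatorname{sig}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newenvironment{ex}{\par\medskip\noindent{\bf Example.\ }}{\par\medskip}
\newenvironment{proof}{\par\noindent\emph{Proof. }}{\hspace*{\fill}$\Box$\par\medskip}

\title{On counting the branches of an arbitrary\\ real analytic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

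\begin{document}

\maketitle

\begin{abstract}
The number of half-branches of a real analytic curve germ $V(f_1,\ldots,f_m)\subset\R^n$
is expressed by the local degree of one explicit finite mapping, and also by the signature
of a form which involves no auxiliary exponent. Nothing is assumed about the complex zeros
of the equations, and no generic choice is made. We also show that every real curve germ is
the real locus of an isolated complete intersection singularity, and we count the
half-branches of multiple points of a map germ.
\end{abstract}

\bigskip

Consider the germ $V\subset\R^n$, $n\geq 2$, of common zeros of analytic functions
$f_1,\ldots,f_m$ vanishing at the origin. When $\dim V\leq 1$, the set $V\setminus\{\bO\}$
consists of finitely many arcs, called half-branches. The problem is to find their number
$b_0$ from the equations by algebraic means.

For a complete intersection with an isolated singularity, Aoki, Fukuda, Nishimura and Sun
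\cite{AFN}, \cite{FAS} expressed $b_0/2$ as a local topological degree. The degree of a
\emph{finite} mapping, i.e. of one whose complexification has an isolated zero, is a
signature, by the theorem of Eisenbud--Levine \cite{EL} and Khimshiashvili \cite{Kh}.
Montaldi and van Straten \cite{MvS} found a signature formula for all reduced complex curves
defined over $\R$, and Damon \cite{Da} made it explicit in the weighted homogeneous case.

Nowel and Szafraniec \cite{NS} treated any number of equations $f=(f_1,\ldots,f_m)$, under
the condition
\begin{equation}\tag{$*$}
\rank Df(z)\geq n-1\ \mbox{ at every complex zero $z\neq\bO$ of $f$ near the origin.}
\end{equation}
Thus the complex zero set has to be at most a curve, reduced away from the origin. From generic
linear combinations of the $f_j$ and a computable exponent they built two mappings with
$b_0=\deg_0(H_+)-\deg_0(H_-)$ \cite[Theorem 4.1]{NS}.

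A different approach is due to Szafraniec \cite{Sz86}, see also Bruce \cite{Br}. Put
$F=\sum f_j^2$ and $\Omega=\sum x_i^2$. He proved that the link of $V$ has Euler
characteristic $1-\deg_0\nabla(F-\Omega^N)$ for large $N$. This needs no hypothesis, but $N$
is hard to estimate (see \cite[Section 2]{Du}), and for $N\geq2$ the gradient is never finite if the
complex zero set of $f$ has dimension at least two. Both difficulties were overcome for
weighted homogeneous polynomials in \cite{Sz91}. In general one can restore finiteness by a
generic perturbation of high order, as Parusi\'nski and Szafraniec do in \cite{PS}.

Our main result is that, for \emph{arbitrary} equations of a real curve, the mapping
\[H_k=\left(\frac{\partial F}{\partial x_1}-x_1^k,\ldots,\frac{\partial F}{\partial x_n}-x_n^k\right)\]
is finite and satisfies
\[b_0=1-\deg_0(H_k)\]
for every odd $k\geq\xi$ which is not a root of a certain non-zero polynomial $E$. The
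integer $\xi$ and the polynomial $E$ are obtained from $F$ by explicit operations on ideals.
So condition $(*)$ and the generic choices disappear from the theorem of \cite{NS}. The shape
of the formula comes from \cite{Sz86}, \cite{Sz91}. What is new is that this particular
mapping is finite, in any coordinates and without a generic coefficient, together with the
description of the admissible exponents. The bound $k\geq\xi$ is sharp, and exceptional
exponents do occur.

One would like to remove the exponent as well. We prove that no degree formula built from
jets of the equations can do so. If elimination is allowed it can be done: we attach to any
equations of a real curve a quadratic form $\Phi$, with no exponent and no generic choice,
such that $b_0=2\sig\Phi$.

Section 1 recalls the classical results that we use. The integer $\xi$ is constructed in
Section 2, and the polynomial $E$ in Section 3. Section 4 contains the main theorem and
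examples, and Section 5 the form $\Phi$. In Section 6 we show that every real curve has
equations to which the formula of \cite{AFN} applies. In Section 7 we count the half-branches
of the set of multiple points of a map germ. This was done in \cite[Section 5]{NS} for germs
from $\R^2$ to $\R^3$ with an isolated critical point, transverse self-intersections and no
triple points. We need only that the self-intersections form a curve.

\section{Preliminaries}

For $\K=\R$ or $\C$ we write $\OO_\K=\K\{x_1,\ldots,x_n\}$, with maximal ideal $\mm$, and
$V_\K(I)$ for the germ of zeros in $\K^n$ of an ideal $I$. The sphere of a small radius
$\epsilon$ about the origin of $\R^n$ is $S_\epsilon$, and $L=V\cap S_\epsilon$ is the link of $V$.
If $\dim V\leq 1$ then $L$ consists of $b_0$ points. The signature of a real symmetric form, possibly
degenerate, is denoted by $\sig$.

An analytic germ $H:(\R^n,\bO)\to(\R^n,\bO)$ is finite if and only if its local algebra
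$\OO_\R/\langle H\rangle$ has finite dimension.

\begin{theorem}[\cite{EL}, \cite{Kh}]\label{elk}
Let $H$ be finite, and let $\varphi$ be a linear form on its local algebra which is positive
on the Jacobian determinant of $H$. Then $\deg_0(H)$ is the signature of
$(a,b)\mapsto\varphi(ab)$.
\end{theorem}

\begin{theorem}[\cite{Ar}, \cite{Kh}, \cite{Wa}]\label{kaw}
If an analytic germ $G:(\R^n,\bO)\to(\R,0)$ has an isolated real critical point at the
origin, then $\chi(\{G\leq 0\}\cap S_\epsilon)=1-\deg_0\nabla G$.
\end{theorem}

\begin{theorem}[\cite{Lo}, \cite{BS}]\label{lbs}
Let $g\in\OO_\C$.
\begin{itemize}
\item[(i)] If $g(\bO)=0$, then $|g|^\theta\leq C|\nabla g|$ near $\bO\in\C^n$ for some
$0<\theta<1$ and $C>0$.
\item[(ii)] If $|g|\leq C(|h_1|+\cdots+|h_q|)^{l+n-1}$ near $\bO\in\C^n$, where
$h_i\in\OO_\C$ and $l\geq1$, then $g\in\langle h_1,\ldots,h_q\rangle^l$.
\end{itemize}
\end{theorem}

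We also use the curve selection lemma and two other results of {\L}ojasiewicz \cite{Lo}.
A real analytic mapping $H$ with an isolated zero satisfies $|H(x)|\geq c|x|^M$ for some
$c,M>0$. The zero set of a non-negative analytic function on a compact analytic manifold is a
deformation retract of its small sublevel sets.

\section{An ideal of finite codimension}

Let $f_1,\ldots,f_m\in\mm\subset\OO_\R$ be not all zero, and let $F=\sum f_j^2$. Denote by $J$ the ideal
of partial derivatives of $F$, and put
\[\mathfrak a=\langle F\rangle+\mm J,\qquad Q_s=\mathfrak a^s:F^{s-1}\quad(s\geq 1).\]
Since $F\in\mathfrak a$, the ideals $Q_s$ increase. They are proper, because
$\mathfrak a\subset\mm^{\ord F}$.

\begin{prop}
$\dim_\R\OO_\R/Q_s<\infty$ for all large $s$.
\end{prop}
\begin{proof}
By Theorem \ref{lbs}(i) there is a positive integer $p$ with
$|F|^{pn}\leq C|\nabla F|^{(p+1)n}$ near $\bO\in\C^n$. Put $s=pn+1$. By
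Theorem \ref{lbs}(ii), $F^{s-1}\in J^s\OO_\C$, and taking real parts of the coefficients we get
$F^{s-1}\in J^s$. Hence $\mm^sF^{s-1}\subset\mathfrak a^s$, i.e. $\mm^s\subset Q_s$.
\end{proof}

Fix such an $s$, for instance the first one, and let $\xi$ be the least integer with
$\mm^\xi\subset Q_s$. In terms of the diagram of initial exponents $\mathcal N(Q_s)$, as in
\cite[Section 2]{NS},
\[\xi=1+\max\{|\beta|\ :\ \beta\in\N^n\setminus\mathcal N(Q_s)\}.\]

\begin{lemma}\label{arc}
Let $\gamma:(\R,0)\to(\R^n,\bO)$ be a non-constant analytic arc of order $e$, and let
$w=\nabla F\circ\gamma$. Assume that $w\not\equiv\bO$ and that
$w\cdot\gamma\geq c|w||\gamma|$ for small $t>0$, where $c>0$. Then
\[\ord(F\circ\gamma)=\ord w+e\leq\xi e.\]
\end{lemma}
\begin{proof}
Put $\nu=\ord w+e$. By assumption $w\cdot\gamma$ has order $\nu$. As
$t\gamma'=e\gamma+O(t^{e+1})$, we have
\[t(F\circ\gamma)'=e\,w\cdot\gamma+O(t^{\nu+1}),\]
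so $F\circ\gamma$ has order $\nu$. Therefore each element of $\mathfrak a$ has order at least
$\nu$ along $\gamma$. The inclusion $\mm^\xi F^{s-1}\subset\mathfrak a^s$ gives
$\xi e+(s-1)\nu\geq s\nu$.
\end{proof}

\section{Perturbations by powers of the coordinates}

In this section $n\geq 1$, and $a_1,\ldots,a_n\in\OO_\C$ are arbitrary. We show that the
equations $a_i=x_i^k$ have a curve of solutions through the origin for only finitely many $k$.
Along such a curve $x_i\,da_i=k\,a_i\,dx_i$, and in these differential equations $k$ may be
treated as a variable. The use of residues of logarithmic forms is borrowed from Ax \cite{Ax}.
Part (i) of the next lemma is a local form of a result of Bieri and Groves \cite{BG}, and the
closure process after it is modelled on Kohn's algorithm \cite{Ko}.

\begin{lemma}\label{res}
Let $Y$ be an irreducible complex analytic germ of dimension $r$, and $\mathcal M$ its field of
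meromorphic germs. Let $z_1,\ldots,z_q$ be non-zero holomorphic germs on $Y$ whose common zero set is the
base point. There is a group homomorphism $v:\mathcal M^*\to\Z^r$ such that
\begin{itemize}
\item[(i)] $v(z_1),\ldots,v(z_q)$ span $\Q^r$,
\item[(ii)] if $u_i\in\mathcal M^*$, $c_{ji}\in\C$, and the vectors $\sum_i c_{ji}v(u_i)$,
$1\leq j\leq r$, are linearly independent in $\C^r$, then the forms
$\eta_j=\sum_i c_{ji}\,du_i/u_i$ satisfy $\eta_1\wedge\cdots\wedge\eta_r\not\equiv 0$.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $r$. For $r=0$ the list of the $z_i$ is empty, the empty product of forms is $1$, and there
is nothing to prove. Let $r\geq1$. Passing to the normalization, we may assume that $Y$ is normal.
Let $D$ be an irreducible component of $\{z_1=0\}$. The induction hypothesis, applied to $D$
and to the non-zero germs among the $z_i|_D$, gives a homomorphism $v_D$.

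The local ring of $Y$ along $D$ is a discrete valuation ring. Choose a uniformizer $w$, write
$u=w^{e(u)}\hat u$ with $\hat u$ a unit of this ring, and put
\[v(u)=\big(e(u),v_D(\hat u|_D)\big).\]
The vectors $v(z_i)$ with $z_i|_D\neq0$ span $\{0\}\times\Q^{r-1}$, and $e(z_1)>0$. This proves (i).

In (ii), after an invertible linear transformation of the $\eta_j$, we may assume that the
first coordinates of the $r$ vectors are $1,0,\ldots,0$. Put
$\hat\eta_j=\sum_i c_{ji}\,d\hat u_i/\hat u_i$. Then $\eta_1=dw/w+\hat\eta_1$, and
$\eta_j=\hat\eta_j$ for $j\geq2$. Near a general point of $D$ the space $Y$ is smooth, $w$ is
a coordinate defining $D$, and all $\hat\eta_j$ are holomorphic. So the residue of
$\eta_1\wedge\cdots\wedge\eta_r$ along $D$ is $(\hat\eta_2\wedge\cdots\wedge\hat\eta_r)|_D$,
which is not zero by induction.
\end{proof}

Let $\kappa$ be a new variable. Differentials will be taken with respect to $x$ only, and
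regarded as rows of length $n$ over $\OO_\C[\kappa]$. Put
\[\theta_i=x_i\,da_i-\kappa\,a_i\,dx_i,\qquad \Pi=x_1\cdots x_n\,a_1\cdots a_n.\]
We call an ideal $P\subset\OO_\C[\kappa]$ \emph{closed} if it is radical, $P:\Pi=P$, and $P$
contains every $n\times n$ determinant whose rows are taken from $\theta_1,\ldots,\theta_n$
and the $dg$, $g\in P$. It is enough to check the last condition for generators $g$ of $P$.

Start with the zero ideal and repeat three operations: adjoin these determinants, take the
radical, and saturate with respect to $\Pi$. The ring is noetherian, so the process stops,
and its result $P_*$ is the smallest closed ideal.

\begin{prop}\label{key}
The ideal $\{g(\bO,\kappa)\ :\ g\in P_*\}\subset\C[\kappa]$ is not zero.
\end{prop}
\begin{proof}
Suppose that it is zero. Then the prime ideal $\mm[\kappa]$ contains a minimal prime $P$ of
$P_*$. As $P_*$ is radical, there is $h\notin P$ with $hP\subset P_*$. Hence $\Pi\notin P$,
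for otherwise $h\in P_*:\Pi=P_*$. For $g\in P$ we have $d(hg)\equiv h\,dg$ modulo $P$. So
each of the determinants formed from $P$, multiplied by a power of $h$, belongs to $P$. Thus
$P$ is closed.

Let $g_1,\ldots,g_l$ generate $P$, and let $q$ be the rank of the rows $dg_j$ over the
field of fractions of $\OO_\C[\kappa]/P$. After renumbering,
\[\Delta=\frac{\partial(g_1,\ldots,g_q)}{\partial(x_1,\ldots,x_q)}\notin P\]
($\Delta=1$ if $q=0$), while all minors of order $q+1$ lie in $P$. Put $u=\Delta\Pi$, so that
$u\in\mm[\kappa]\setminus P$.

Choose a transcendental number $\lambda\in\C$ such that $\kappa-\lambda$ lies in none of the
finitely many associated primes of $P+\langle u\rangle$. From now on a subscript $\lambda$ means the substitution
$\kappa=\lambda$. The sequence $u,\kappa-\lambda$ is regular in the localization of
$\OO_\C[\kappa]/P$ at $\langle\mm,\kappa-\lambda\rangle$. In a noetherian local ring
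it stays regular when permuted, so $u_\lambda$ is not a zero divisor in the non-zero ring
$\OO_\C/P_\lambda$. Let $Y$ be an irreducible component of $V_\C(P_\lambda)$. Then
$u_\lambda|_Y\neq0$. Since $u_\lambda(\bO)=0$, we have $r=\dim Y\geq1$.

Take a point $p\in Y$ near the origin which lies on no other component and has
$u_\lambda(p)\neq0$. The functions $g_{1,\lambda},\ldots,g_{q,\lambda},x_{q+1},\ldots,x_n$
are coordinates at $p$. In these coordinates the derivative of $g_{j,\lambda}$ with respect to $x_i$,
$i>q$, is a minor of order $q+1$ divided by $\Delta_\lambda$. Hence on the manifold germ
$M=\{g_{1,\lambda}=\cdots=g_{q,\lambda}=0\}$ at $p$ the functions $g_{j,\lambda}$ generate a proper ideal
which is stable under all partial derivatives. Such an ideal is zero, so $Y=M$ near $p$.

Since $P$ is closed, the rows $\theta_{i,\lambda}(p)$ and $dg_{j,\lambda}(p)$ annihilate a common non-zero
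vector, and this vector lies in $T_pM=T_pY$. The points $p$ as above are dense in $Y$. Therefore the
exterior product of any $r$ of the forms
\[\eta_i=\frac{\theta_{i,\lambda}}{x_ia_i}=\frac{da_i}{a_i}-\lambda\frac{dx_i}{x_i}\]
vanishes identically on $Y$.

Now apply Lemma \ref{res} with $z_i=x_i|_Y$. By (i) there are $r$ indices $i$ for which the
vectors $v(x_i)$ are independent. The determinant of the corresponding vectors
$v(a_i)-\kappa\,v(x_i)$ is a polynomial in $\kappa$ of degree $r$ with integer coefficients, so
it does not vanish at $\lambda$. By (ii) the product of the corresponding $\eta_i$ is not
zero, a contradiction.
\end{proof}

For a non-empty set $S\subset\{1,\ldots,n\}$, carry out this construction on the
coordinate subspace $\C^S$, with the germs $a_i|_{\C^S}$, $i\in S$. Let $E_S$ be the monic
generator of the ideal in Proposition \ref{key}, and let
\[E=\prod_S E_S\in\C[\kappa]\setminus\{0\}.\]

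\begin{theorem}\label{finite}
If $k$ is a positive integer with $E(k)\neq0$, then
\[\dim_\C\OO_\C/\langle a_1-c_1x_1^k,\ldots,a_n-c_nx_n^k\rangle<\infty\]
for all non-zero $c_1,\ldots,c_n\in\C$.
\end{theorem}
\begin{proof}
Otherwise there is a non-constant holomorphic arc $\gamma$ with $\gamma(0)=\bO$ and
$a_i\circ\gamma=c_i\gamma_i^k$ for all $i$. Let $S=\{i\ :\ \gamma_i\not\equiv0\}$, and
restrict everything to $\C^S$. The kernel $P$ of the homomorphism $g\mapsto g(\gamma(t),k)$ is prime
and does not contain $\Pi$. Along $\gamma$, with $\kappa=k$, the vector $\gamma'$ is annihilated
by all $\theta_i$ and by all $dg$, $g\in P$. So $P$ is closed, and $P_*\subset P$. Putting
$t=0$ we get $g(\bO,k)=0$ for all $g\in P_*$. Hence $E_S(k)=0$.
\end{proof}

The L\^e--Iomdine construction (see \cite{Ma}) produces an isolated critical point by adding
successively chosen powers of sufficiently general coordinates. By Theorem \ref{finite} one
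exponent and any coordinates will do.

\begin{cor}
For every $G\in\OO_\C$, the germ $G+x_1^k+\cdots+x_n^k$ has finite Milnor number for all but
finitely many $k$.
\end{cor}

\section{Half-branches and the local degree}

Let $F$ and $\xi$ be as in Section 2, and let $E$ be the polynomial of Section 3 for
$a_i=\partial F/\partial x_i$. Recall that $H_k=\nabla F-(x_1^k,\ldots,x_n^k)$.

\begin{theorem}\label{main}
Let $f_1,\ldots,f_m\in\mm\subset\OO_\R$ be arbitrary germs, not all zero, and let
$V=V_\R(f_1,\ldots,f_m)$. Let $k\geq\xi$ be an odd integer.
\begin{itemize}
\item[(i)] The origin is an isolated real zero of $H_k$, and $\chi(L)=1-\deg_0(H_k)$. In
particular, if $\dim V\leq1$ then
\[b_0=1-\deg_0(H_k).\]
\item[(ii)] If $E(k)\neq0$, which excludes only finitely many $k$, then $H_k$ is finite. So
$\deg_0(H_k)$ is the signature of the form of Theorem \ref{elk} on
$\OO_\R/\langle H_k\rangle$.
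\end{itemize}
\end{theorem}
\begin{proof}
Part (ii) follows from Theorem \ref{finite}. To prove (i), put
\[w_\tau(x)=(1-\tau)(x_1^k,\ldots,x_n^k)+\tau\,\Omega^{(k-1)/2}x,\qquad 0\leq\tau\leq1.\]
As $k$ is odd, there is $c>0$ such that $w_\tau(x)\cdot x\geq c|x|^{k+1}$ and
$c|x|^k\leq|w_\tau(x)|\leq|x|^k$ for all $\tau$.

Suppose that the solutions $(x,\tau)$ of $\nabla F(x)=w_\tau(x)$ with $x\neq\bO$ accumulate at
$\{\bO\}\times[0,1]$. The curve selection lemma gives an analytic arc $(\gamma(t),\tau(t))$ of
such solutions, with $\gamma(0)=\bO$. Lemma \ref{arc} applies to $\gamma$, with $\ord w=ke$,
and yields $k+1\leq\xi$, which is false. So the mappings $\nabla F-w_\tau$ have no zeros in a
common punctured neighbourhood of the origin. Hence
\[\deg_0(H_k)=\deg_0\nabla G,\quad\mbox{where}\quad G=F-\frac{\Omega^{(k+1)/2}}{k+1}.\]
By Theorem \ref{kaw},
\[1-\deg_0(H_k)=\chi(\{F\leq\delta\}\cap S_\epsilon),\qquad\delta=\frac{\epsilon^{k+1}}{k+1}.\]

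We claim that for small $\epsilon$ the function $F|_{S_\epsilon}$ has no critical value in
$(0,\delta]$. If not, there is an analytic arc $\gamma$ starting at the origin along which
$0<F\leq|x|^{k+1}$ and $\nabla F=\mu(t)\gamma(t)$ for $t>0$. Both $F\circ\gamma$ and $|\gamma|^2$ have
positive derivative for small $t>0$, so $\mu(t)>0$. Lemma \ref{arc} gives
$(k+1)e\leq\ord(F\circ\gamma)\leq\xi e$, which is again false.

Thus the sets $\{F\leq\delta'\}\cap S_\epsilon$, $0<\delta'\leq\delta$, all have the same
homotopy type, and for small $\delta'$ it is that of $L$.
\end{proof}

If the $f_j$ are polynomials of degree at most $d$, then $H_k$ is finite for all $k\geq2d$, because the
forms of highest degree of its components vanish simultaneously only at the origin. So in this case one need not compute $E$.

\begin{ex}
Let $f=x^2+y^2$ on $\R^3$. Its complex zero set is a pair of planes, so $(*)$ fails. For
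$N\geq2$ the function $F-\Omega^N$ is critical along the complex lines $f=z=0$.

Put $\mathfrak p=\langle x,y\rangle$. Then $\mathfrak a=f\,\mm\,\mathfrak p$ and
$Q_4=\mm^4\mathfrak p^4:f^2=\mm^4$, so $\xi=4$. The mapping
\[H_5=\big(x(4f-x^4),\ y(4f-y^4),\ -z^5\big)\]
is finite. Its first two components form an outward vector field on small circles, so
$\deg_0(H_5)=-1$, and $b_0=2$.
\end{ex}

\begin{ex}
The bound $k\geq\xi$ cannot be lowered. Let $f=(x_1,\ldots,x_{n-1},x_n^p/(2p))$, so that $b_0=0$.
Here $Q_1=\mm\langle x_1,\ldots,x_{n-1},x_n^{2p-1}\rangle$ and $\xi=2p$. The components of
$H_k$ are $2x_i-x_i^k$ for $i<n$, and $x_n^{2p-1}/(2p)-x_n^k$. Hence $1-\deg_0(H_k)=2$ for
every odd $k<\xi$.
\end{ex}

\begin{ex}
Exceptional exponents occur, and they are not bounded in terms of $\xi$. Let $n=2$, $k\geq5$
and $k\equiv1\pmod 4$. Write $x^{k+1}+y^{k+1}=(k+1)\,\Omega\,w$, where $w$ is a form of degree
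$k-1$, and take $f=\Omega+w/4$. By the Morse lemma $F$ becomes $\Omega^2$ in suitable
coordinates, so $Q_2=\mm^4$ and $\xi=4$. But $H_k$ is the gradient of
$F-\Omega w=(\Omega-w/4)^2$, and is not finite.
\end{ex}

An exponent depending on the germ, or some substitute for it, is needed in every formula of
this type, even under condition $(*)$. Let us say that a rule $f\mapsto H(f)$, whose values are analytic
germs $(\R^N,\bO)\to(\R^N,\bO)$, is \emph{built from jets} if each Taylor coefficient of $H(f)$ is a function of
a fixed finite set of Taylor coefficients of $f$. Any polynomial expression in the coordinates, in auxiliary
variables, and in $f$ and its derivatives is of this kind.

\begin{prop}\label{nogo}
Let $m=n$. Let $H^1,\ldots,H^q$ be rules built from jets such that each $H^j(f)$ has an
isolated real zero whenever $f$ satisfies $(*)$. Then, on the set of these $f$, the number
$b_0$ is not a function of the degrees $\deg_0H^j(f)$.
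\end{prop}
\begin{proof}
The germs $f=(x_1x_2,0,x_3,\ldots,x_n)$ and $f^{(l)}=(x_1x_2,x_1^l,x_3,\ldots,x_n)$ satisfy
$(*)$. They define four and two half-branches respectively. Choose $M$ with
$|H^j(f)(x)|\geq c|x|^M$ for all $j$. For large $l$ we have
$H^j(f^{(l)})-H^j(f)=O(|x|^{M+1})$, so the linear homotopy shows that the degrees for $f$ and for
$f^{(l)}$ are equal.
\end{proof}

\section{A formula without an exponent}

Assume that $\dim V\leq1$. We first replace the complex zero set, which may have any dimension, by a curve.
Let $v=(v_1,\ldots,v_n)$, $\alpha$, $\beta$ be new variables, and let $\mathcal R$ be the
kernel of the homomorphism of $\OO_\R$-algebras
\[\OO_\R[v]\longrightarrow\OO_\R[\alpha,\beta],\qquad v\longmapsto\alpha\nabla F+\beta x.\]
Let $I\subset\OO_\R$ be generated by $f_1,\ldots,f_m$ and the coefficients of all polynomials
in $\mathcal R$. It is enough to take the coefficients of generators of $\mathcal R$, so $I$
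is found by one elimination. Capturing real points as limits of critical points, as in the
next proof, is a standard device of real algebraic geometry \cite{BPR}, \cite{LSW}.

\begin{prop}\label{curve}
$\dim V_\C(I)\leq1$ and $V_\R(I)\setminus\{\bO\}=V\setminus\{\bO\}$.
\end{prop}
\begin{proof}
The ring $B=\OO_\R[v]/\mathcal R$ is a finitely generated domain over $\OO_\R$ of transcendence
degree at most $2$, so its Krull dimension is at most $n+2$. As $F\neq0$, we have
$\dim B/FB\leq n+1$. The polynomial ring $(\OO_\R/I)[v]$ in $n$ variables is a quotient of
$B/FB$. Hence $\dim\OO_\R/I\leq1$.

Clearly $V_\R(I)\subset V$. Let $R_1,\ldots,R_l$ generate $\mathcal R$, and take a
neighbourhood of the origin on which the identities $R_j(x,\alpha\nabla F+\beta x)=0$ hold.
Let $p\in V\setminus\{\bO\}$ be close to the origin. Since $\dim V\leq1$, the function $F$
has a strict local minimum at $p$ on the sphere $|x|=|p|$. Fix $v\in\R^n$. For small
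$\delta>0$ the function $F-\delta\,v\cdot x$ has a local minimum on this sphere at a point
$p_\delta$, with $p_\delta\to p$ as $\delta\to0$. By the Lagrange rule, $v$ is a linear
combination of $\nabla F(p_\delta)$ and $p_\delta$. So $R_j(p_\delta,v)=0$, and in the limit
$R_j(p,v)=0$. As $v$ was arbitrary, all coefficients of $R_j$ vanish at $p$.
\end{proof}

Only these two properties of $I$ are used below. In particular, if $\dim V_\C(f)\leq1$ one may take
$I=\langle f_1,\ldots,f_m\rangle$, whether it is reduced or not.

Put $A=\OO_\R/(I:\Omega^\infty)$, and regard $A$ as an algebra over $\Lambda=\R\{\tau\}$ by
$\tau\mapsto\Omega$. Since $\dim A\leq1$ and $\Omega$ is not a zero divisor in $A$, the number
$N=\dim_\R A/\Omega A$ is finite. By the Weierstrass finiteness theorem $A$ is a finite
$\Lambda$-module. It has no torsion, so it is free of rank $N$. Take a basis $e_1,\ldots,e_N$, and let
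\[T(\tau)=\big[\operatorname{Tr}_{A/\Lambda}(e_ie_j)\big].\]
The torsion submodule of $\Lambda^N/T\Lambda^N$ is a real vector space of finite dimension.
Its elements are represented by vectors $y\in\Lambda^N$ of the form $y=Tz$, where $z$ is
meromorphic. On this space define
\[\Phi(y,y')=\operatorname{res}_{\tau=0}\,(z\cdot y').\]
If $y'=Tz'$ then $z\cdot y'=y\cdot z'$, so $\Phi$ is symmetric and does not depend on the choice
of $z$. It vanishes for $y\in T\Lambda^N$, so it is well defined. Another basis of $A$ gives an isometric form.

\begin{theorem}\label{canonical}
For arbitrary $f_1,\ldots,f_m\in\mm\subset\OO_\R$ with $\dim V\leq1$,
\[b_0=2\sig\Phi.\]
\end{theorem}
\begin{proof}
If $A=0$ then $V=\{\bO\}$ by Proposition \ref{curve}, and both sides vanish. Otherwise
$\Omega$ is a finite flat mapping on a small representative of the complex curve with the local ring
$A\otimes\C$. By Proposition \ref{curve}, the real locus of this curve is $V$. For small real
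$\delta$, the matrix $T(\delta)$ represents the trace form of the real algebra of the fibre $\Omega=\delta$.
By Hermite's theorem (see \cite[Chapter 4]{BPR}), the signature of the trace form of a finite
$\R$-algebra, reduced or not, is the number of its real points. So for small $\delta>0$
\[\sig T(\delta)=b_0,\qquad\sig T(-\delta)=0.\]

As $\Lambda$ is a discrete valuation ring in which positive units are squares, we may choose the
basis so that $T$ is diagonal, with non-zero entries $\varepsilon_i\tau^{d_i}$, $\varepsilon_i=\pm1$.
Then $\Phi$ is the orthogonal sum of the forms $\varepsilon_i\operatorname{res}(yy'/\tau^{d_i})$ on
$\Lambda/\tau^{d_i}\Lambda$. Such a form has signature $\varepsilon_i$ if $d_i$ is odd, and $0$
if $d_i$ is even. Hence
\[2\sig\Phi=\sum_i\varepsilon_i\big(1-(-1)^{d_i}\big)=\sig T(\delta)-\sig T(-\delta)=b_0.\]
\end{proof}

For reduced $A$ this is essentially the formula of \cite{MvS} for the $1$-form $d\Omega$.
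It is Proposition \ref{curve}, together with the fact that the trace ignores nilpotents, that
makes it available for arbitrary equations.

\begin{ex}
Again let $f=x^2+y^2$ on $\R^3$. Then $\mathcal R=\langle yv_1-xv_2\rangle$, so
$I=\langle x,y\rangle$ and $A=\R\{z\}$, with $\tau=z^2$. In the basis $1,z$ we get
$T=\operatorname{diag}(2,2\tau)$. Thus $\Phi$ is a positive form in one variable, and $b_0=2$.
\end{ex}

\section{Real curves as complete intersections}

Two degrees appear in \cite{NS} because a complete intersection containing $V$ may have additional real
branches. We show that these can always be avoided.

\begin{lemma}\label{eqs}
Let $X\subset\C^n$, $n\geq2$, be a reduced curve germ which is invariant under conjugation, and let
$I_X\subset\OO_\R$ be its ideal. There are $p_1,\ldots,p_{n-1}\in I_X$ such that
$V_\R(p)=X\cap\R^n$, and $\rank Dp=n-1$ on $V_\R(p)\setminus\{\bO\}$.
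\end{lemma}
\begin{proof}
For $n=2$ take a generator of $I_X$. Let $n\geq3$. In generic real linear coordinates
$(x',y)\in\C^{n-1}\times\C$ we have $|y|\leq C|x'|$ on $X$, and the projection $(x',y)\mapsto x'$
maps $X$ bijectively onto a curve $X'$. By injectivity, each real point of $X'$ comes from a real point of $X$. By
induction there are $p_1,\ldots,p_{n-2}\in\R\{x'\}$ with the required properties for $X'$.

The local ring of $X'$ has finite codimension in that of $X$. Hence there are $a\geq1$ and
$P\in\R\{x'\}$ with $|x'|^{2a}y-P\in I_X$, where $|x'|^2$ means the sum of squares of the
coordinates. Clearly $P(\bO)=0$. Let $W\in I_X$ be a Weierstrass polynomial in $y$, and put
\[p_{n-1}=|x'|^{2a}y-P+y^{2a+1}W^2.\]
On the axis $x'=\bO$ this is a power of $y$. Let $x'\neq\bO$ be a real point of $X'$, and
$(x',y_0)$ the point of $X$ over it. Then $W(x',y)=(y-y_0)W_1(y)$, where $W_1$ is bounded
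uniformly near the origin, and
\[p_{n-1}(x',y)=(y-y_0)\left(|x'|^{2a}+y^{2a+1}(y-y_0)W_1^2\right).\]
The second factor is positive for small real $x'$ and $y$. This is clear if $y(y-y_0)\geq0$. Otherwise
$|y|\leq|y_0|\leq C|x'|$, and its second term is $O(|x'|^{2a+2})$. So $y_0$ is the only
real root, and it is simple.
\end{proof}

\begin{theorem}\label{icis}
If $\dim V\leq1$, then there is $g=(g_1,\ldots,g_{n-1})$ satisfying $(*)$ such that
$V_\R(g)=V$. Consequently
\[b_0=2\deg_0\left(\frac{\partial(\Omega,g_1,\ldots,g_{n-1})}{\partial(x_1,\ldots,x_n)},g_1,\ldots,g_{n-1}\right).\]
The $g_i$ can be chosen in $\langle f_1,\ldots,f_m\rangle$ if and only if $f$ satisfies $(*)$.
\end{theorem}
\begin{proof}
The formula follows from the first assertion by \cite{AFN}, and the necessity of $(*)$ is
\cite[Lemma 3.4]{NS}. By Proposition \ref{curve}, generators of $\sqrt I\cap\mm$ define $V$
and satisfy $(*)$. So it is enough to assume $(*)$ for $f$ and to find $g_i\in\langle f\rangle$.

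Let $X=V_\C(f)$. If $X$ is a curve, take $p$ from Lemma \ref{eqs}. If $X=\{\bO\}$, take
$p=(\Omega,0,\ldots,0)$. By $(*)$, the ideals $I_X$ and $\langle f\rangle$ agree at all complex points
$z\neq\bO$. So, after multiplying $p$ by a power of $\Omega$, we have $p_i\in\langle f\rangle$.
At each real point $x\neq\bO$ the systems $p$ and $f$ generate the same ideal. By coherence,
$\langle p\rangle:\langle f\rangle$ has no real zero outside the origin. The {\L}ojasiewicz
inequality for its generators gives
\[|p(x)|\geq c|x|^M|f(x)|\quad\mbox{near }\bO\in\R^n,\]
with some $c>0$ and an integer $M$.

Let $u=(u_1,\ldots,u_q)$ generate $\mm^{M+1}\langle f\rangle$. The system $(p,u)$ generates
the same ideal as $f$ at all complex points $z\neq\bO$, so it satisfies $(*)$. By \cite[Theorem 3.8(i)]{NS}, if a
system satisfies $(*)$ then so do $n-1$ generic real linear combinations of its members. Thus
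there are constant real matrices $A_1$, $A_2$, with $A_1$ invertible, such that $g=A_1p+A_2u$ satisfies $(*)$.
As $|u|=O(|x|^{M+1}|f|)$, we get $|g|\geq c'|x|^M|f|$ near $\bO\in\R^n$, with $c'>0$. Hence $V_\R(g)=V$.
\end{proof}

\begin{ex}
For $f_1=x^3$, $f_2=x(x-y)$ it is observed in \cite[Section 4]{NS} that no combination with
constant coefficients has these properties. The germ
$g=f_1+(x-y)f_2=x\,(x^2+(x-y)^2)$ has them.
\end{ex}

\section{Germs from $\R^n$ to $\R^p$}

Let $u:(\R^n,\bO)\to(\R^p,\bO)$ be analytic. We assume only that the germ of
\[Z=\{(x,y)\in\R^n\times\R^n\ :\ x\neq y,\ u(x)=u(y)\}\]
at the origin has dimension at most one. Then $u^{-1}(\bO)=\{\bO\}$, since an arc in this fibre would give
a surface in $Z$. So the set $D^2(u)$ of points with at least two preimages is a well defined germ.

The germ $Z$ is a finite union of analytic arcs, and $(x,y)\mapsto u(x)$ is injective on each of
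them near the origin. The images of two arcs are equal or disjoint as germs. Thus $D^2(u)$
consists of finitely many half-branches, and the number of preimages is finite and constant along each
of them. Let $N_i$, $i\geq2$, be the number of half-branches with exactly $i$ preimages.

For $j\geq2$ let $H^{(j)}$ be a finite mapping given by Theorem \ref{main} for the equations
\begin{equation}\label{mult}
u(x^{(l)})-u(x^{(1)})=\bO,\qquad 2\leq l\leq j,
\end{equation}
in $(\R^n)^j$. Define the integers $s(j,l)$ by $t(t-1)\cdots(t-j+1)=\sum_{l=1}^j s(j,l)t^l$, and put
\[z_j=\sum_{l=2}^j s(j,l)\left((-1)^n-\deg_0H^{(l)}\right).\]

\begin{theorem}
The numbers $z_j$ vanish for large $j$, and if $z_j=0$ then $z_{j+1}=0$. The set $D^2(u)$ has
\[\sum_{j\geq2}(-1)^j\,\frac{j-1}{j!}\,z_j\]
half-branches. More precisely, $N_i=\displaystyle\sum_{j\geq i}\frac{(-1)^{j-i}z_j}{i!\,(j-i)!}$.
\end{theorem}
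\begin{proof}
The set (\ref{mult}) consists of the diagonal copy of $\R^n$ and, over each half-branch with
$i$ preimages, of $i^j-i$ further half-branches. Its link is the disjoint union of $S^{n-1}$
and a finite set. As $\chi(S^{n-1})=1-(-1)^n$, Theorem \ref{main} gives
\[(-1)^n-\deg_0H^{(j)}=\sum_iN_i\,(i^j-i).\]
Since $\sum_l s(j,l)=0$ for $j\geq2$, we obtain $z_j/j!=\sum_i\binom ij N_i$. This proves
the first assertion. The formula for $N_i$ follows by binomial inversion, and the formula for
$\sum N_i$ follows from the identity $\sum_{j\geq2}(-1)^j(j-1)\binom ij=1$, valid for $i\geq2$.
\end{proof}

\begin{ex}
Let $u=(x_1,x_1x_2+x_2^3,x_1x_2^2+x_2^4)$. This is the last example of \cite{NS}, where the
method used there shows only that $D^2(u)$ has at most three half-branches. Here the numbers $z_j$
can be found by hand. As $u_3=x_2u_2$, a point has several preimages only if $u_2=0$ and $u_1<0$, and then it has
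three. So $z_2=z_3=6$ and $z_4=0$, and the formula gives $6/2-2\cdot6/6=1$ half-branch.
\end{ex}

\end{document}
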